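\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bQ}{{\mathbb Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title[Cut-and-join equations and one-row partitions]
{The Mari\~no-Vafa formula, cut-and-join equations, and one-row partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that the combinatorial side of the
Mari\~no-Vafa formula satisfies the cut-and-join equations.
The chain rule reduces the theorem to partitions with one row,
where it amounts to differentiating an exponential twice.
The values of the irreducible characters on a transposition,
which are an input to the original proof, come out as a corollary.
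\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the combinatorial part of the proof of the
Mari\~no-Vafa formula \cite{Mar-Vaf}.
The formula equates a generating series of Hodge integrals with a series $R$
built from the characters of the symmetric groups.
Liu, Liu and Zhou \cite{LLZ} proved it by showing that the two series
solve the same cut-and-join equation with the same initial value.
That $R$ solves this equation is the key result of Zhou's paper
\cite[Theorem 3.2]{Zho}, and is Theorem \ref{thm:Main} below.
Its substance is the identity
\begin{equation} \label{eqn:Eigen}
W s_{\nu} = \kappa_{\nu} s_{\nu},
\end{equation}
where $s_{\nu}$ is a Schur function, $W$ is twice the usual cut-and-join operator,
and $\kappa_{\nu} = \sum_a \nu_a(\nu_a-2a+1)$.

Several proofs of (\ref{eqn:Eigen}) are known.
The one in \cite{Zho, LLZ}, like those of Goulden \cite{Gou} and
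Frenkel and Wang \cite{Fre-Wan},
counts the ways in which a transposition cuts or joins the cycles of a permutation.
It then needs a separate formula for the characters on a transposition
to identify the eigenvalue.
A second proof uses vertex operators or free fermions;
see \cite{Las-Thi, Tak}, and \cite{Thi} for a recent account.
A third, due to Cai and Jing \cite{Cai-Jin}, works for Jack functions.
It expands the action of $W$ on products of one-row functions,
and concludes by triangularity and self-adjointness.
The shortest proof we know of, and the closest to ours,
is the Schur case of the calculation that expresses the
Laplace-Beltrami (Calogero-Sutherland) operator in power sums;
see \cite{Sta, AMOS}.
There one conjugates a Laplacian by the Vandermonde determinant and changes variables.
The second-order terms are immediate,
and the work lies in finding the first-order terms.

Our observation is that the first-order terms need not be found.
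The conjugated Laplacian and $W$ have the same second-order terms,
so they differ by a derivation.
This derivation vanishes if it vanishes on the one-row Schur functions,
and for these (\ref{eqn:Eigen}) takes two lines.
Thus we count no permutations, evaluate no derivative of the Vandermonde determinant,
and use no scalar product or ordering of partitions.
We quote only the formula that attaches a character to a partition
and the algebraic independence of the power sums.
The Laplacian and the one-row case are both known.
The reduction of one to the other is the only point for which we claim novelty.

The identity (\ref{eqn:Eigen}) is proved in \S \ref{sec:CJ}
and the theorem in \S \ref{sec:Main}.
The initial value of $R$ and the equations for Hurwitz numbers
are treated afterwards for completeness.

\section{Preliminaries}

In this section we fix the notation, state the two facts that we quote,
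and prove (\ref{eqn:Eigen}).

\subsection{Partitions}

For a partition $\mu = (\mu_1 \geq \mu_2 \geq \cdots)$,
let $|\mu|$ be its size, $l(\mu)$ its length,
and $m_j(\mu)$ the number of its parts equal to $j$.
We put $\mu_a = 0$ for $a > l(\mu)$, and
$$z_{\mu} = \prod_{j \geq 1} j^{m_j(\mu)} m_j(\mu)!, \qquad
\kappa_{\mu} = \sum_{a \geq 1} \mu_a(\mu_a - 2a + 1).$$
In particular $\kappa_{\emptyset} = 0$ and $\kappa_{(n)} = n(n-1)$.
Let $\Lambda = \bQ[p_1, p_2, \dots]$ be the polynomial ring graded by $\deg p_k = k$.
We write $p_{\mu} = p_{\mu_1} \cdots p_{\mu_{l(\mu)}}$ and
$\partial_k = \partial/\partial p_k$.

\subsection{Characters of symmetric groups}

Let $\chi_{\nu}(\mu)$ be the value of the irreducible character of $S_{|\nu|}$
indexed by $\nu$ on a permutation of cycle type $\mu$.
The Schur functions are $s_{\emptyset} = 1$ and
$$s_{\nu} = \sum_{|\mu| = |\nu|} \frac{\chi_{\nu}(\mu)}{z_{\mu}} p_{\mu} \in \Lambda.$$
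Since $\chi_{(n)}$ is the trivial character,
\begin{equation} \label{eqn:H}
H(t) := \sum_{n \geq 0} s_{(n)} t^n
= \sum_{\mu} \frac{p_{\mu}}{z_{\mu}} t^{|\mu|}
= \exp \sum_{k \geq 1} \frac{p_k t^k}{k}.
\end{equation}

Given $N \geq 1$ and $f \in \Lambda$,
denote by $\overline{f}$ the result of substituting
$x_1^k + \cdots + x_N^k$ for $p_k$, for all $k \geq 1$.
For $l(\nu) \leq N$ put
$$A_{\nu} = \det \left( x_b^{\nu_a - a} \right)_{1 \leq a, b \leq N}, \qquad
A = A_{\emptyset}.$$
We use the following classical facts \cite[Chapter I, \S\S 2, 3, 7]{Mac}.
\begin{itemize}
\item[(a)] (Frobenius' character formula.)
If $l(\nu) \leq N$, then $\overline{s_{\nu}} = A_{\nu}/A$.
\item[(b)] The polynomials $\overline{p_1}, \dots, \overline{p_N}$
are algebraically independent over $\bQ$.
\end{itemize}
In (a) both of the customary determinants have been divided by $(x_1 \cdots x_N)^N$.

\subsection{The cut-and-join operator} \label{sec:CJ}

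Define a degree preserving operator on $\Lambda$ by
$$W = \sum_{i, j \geq 1}
\left( ij\, p_{i+j} \partial_i \partial_j + (i+j)\, p_i p_j \partial_{i+j} \right).$$
Operators on $\Lambda$ act on power series in $t$ coefficient by coefficient.

\begin{lemma} \label{lm:Row}
For all $n \geq 0$ we have $W s_{(n)} = n(n-1) s_{(n)}$.
\end{lemma}

\begin{proof}
By (\ref{eqn:H}), $k \partial_k H = t^k H$ and $H' = \sum_k p_k t^{k-1} H$.
Hence
$$WH = \sum_{i, j \geq 1} (p_{i+j} + p_i p_j) t^{i+j} H
= \Big( \sum_{k \geq 1} (k-1) p_k t^k
+ \Big( \sum_{k \geq 1} p_k t^k \Big)^2 \Big) H = t^2 H''.$$
Now take the coefficient of $t^n$.
\end{proof}

\begin{proposition} \label{prop:Eigen}
For every partition $\nu$ we have $W s_{\nu} = \kappa_{\nu} s_{\nu}$.
\end{proposition}

\begin{proof}
Fix $N > |\nu|$. Put $D_a = x_a \partial/\partial x_a$ and
$$L = \sum_{a=1}^N (D_a + a)(D_a - a + 1)
= \sum_{a=1}^N (D_a^2 + D_a) - \sum_{a=1}^N a(a-1).$$
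Let $l(\rho) \leq N$.
By the first expression, $L$ multiplies $\prod_a x_a^{\rho_a - a}$ by $\kappa_{\rho}$.
By the second, $L$ commutes with permutations of the variables.
So $L A_{\rho} = \kappa_{\rho} A_{\rho}$, and in particular $LA = 0$.
For $f \in \Lambda$ set
$$E(f) = A^{-1} L(A \overline{f}) - \overline{Wf}.$$
Then by (a),
\begin{equation} \label{eqn:Es}
E(s_{\rho}) = \overline{\kappa_{\rho} s_{\rho} - W s_{\rho}}
\qquad \text{whenever } l(\rho) \leq N.
\end{equation}

The product rule (with $LA = 0$) and the chain rule give
\begin{align*}
A^{-1} L(A \overline{f})
& = \sum_a D_a^2 \overline{f} + \sum_a (1 + 2A^{-1} D_a A)\, D_a \overline{f}, \\
D_a \overline{f} & = \sum_k k x_a^k\, \overline{\partial_k f}, \\
\sum_a D_a^2 \overline{f}
& = \sum_{i,j} ij\, \overline{p_{i+j} \partial_i \partial_j f}
+ \sum_k k^2\, \overline{p_k \partial_k f}.
\end{align*}
The second derivatives of $f$ therefore cancel in $E(f)$, leaving
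$$E(f) = \sum_{k \geq 1} u_k\, \overline{\partial_k f}$$
for some $u_k \in \bQ(x_1, \dots, x_N)$ that do not depend on $f$.
By (\ref{eqn:Es}) and Lemma \ref{lm:Row}, $E(s_{(n)}) = 0$ for all $n$, that is,
$$0 = E(H) = \overline{H} \sum_{k \geq 1} \frac{u_k t^k}{k}.$$
As $\overline{H}$ has constant term $1$, every $u_k$ is zero.
Hence $E(s_{\nu}) = 0$.
Finally, $\kappa_{\nu} s_{\nu} - W s_{\nu}$ is homogeneous of degree $|\nu|$
and so involves only $p_1, \dots, p_N$.
By (\ref{eqn:Es}) and (b) it is zero.
\end{proof}

\begin{remark}
On symmetric polynomials, $A^{-1} L A$ is the Laplace-Beltrami operator of \cite{Sta}
at $\alpha = 1$, up to a factor and a multiple of the Euler operator.
The usual argument evaluates its first-order part.
One expands $A^{-1} D_a A$ in partial fractions,
pairs the terms to remove the poles,
rewrites $\sum_{a<b} (x_a^{k+1} - x_b^{k+1})/(x_a - x_b)$ in power sums,
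and checks that the diagonal terms and the terms depending on $N$ cancel.
Lemma \ref{lm:Row} replaces these four steps.
The lemma itself is the case $\alpha = 1$ of a lemma in \cite[\S 3]{Cai-Jin},
proved there by comparing the coefficients of each $p_{\mu}$.
\end{remark}

\begin{example}
In degree $3$ one has $W p_1^3 = W p_3 = 6 p_1 p_2$ and $W(p_1p_2) = 2p_1^3 + 4p_3$.
So $W$ kills $s_{(2,1)} = (p_1^3 - p_3)/3$ and multiplies
$s_{(1^3)} = (p_1^3 - 3p_1p_2 + 2p_3)/6$ by $-6$,
in agreement with $\kappa_{(2,1)} = 0$ and $\kappa_{(1^3)} = -6$.
\end{example}

\section{The Combinatorial Side of the Mari\~no-Vafa Formula}

In this section we define the series $R$, prove the main theorem,
and compute the initial value.

\subsection{The generating series}

For a partition $\nu$ of length $l$ let
$$V_{\nu}(\lambda) = \prod_{1 \leq a < b \leq l}
\frac{\sin [(\nu_a - \nu_b + b - a)\lambda/2]}{\sin [(b-a)\lambda/2]}
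\cdot \prod_{a=1}^{l} \prod_{v=1}^{\nu_a} \frac{1}{2 \sin [(v - a + l)\lambda/2]}.$$
The disconnected and connected forms of the combinatorial side
of the Mari\~no-Vafa formula are
\begin{align*}
R(\lambda; \tau; p)^{\bullet}
& = \sum_{\mu} \sum_{|\nu| = |\mu|} \frac{\chi_{\nu}(\mu)}{z_{\mu}}
e^{\sqrt{-1}(\tau + \frac{1}{2})\kappa_{\nu}\lambda/2} V_{\nu}(\lambda)\, p_{\mu}, \\
R(\lambda; \tau; p) & = \log R^{\bullet}
= \sum_{n \geq 1} \frac{(-1)^{n-1}}{n} (R^{\bullet} - 1)^n.
\end{align*}
These are formal power series in $p_1, p_2, \dots$
whose coefficients are meromorphic functions of $\lambda$ and $\tau$.
The empty partition gives $R^{\bullet}$ the constant term $1$.

\subsection{The cut-and-join equations} \label{sec:Main}

\begin{theorem}[Zhou \cite{Zho}] \label{thm:Main}
The series $R$ and $R^{\bullet}$ satisfy
\begin{align}
\frac{\partial R}{\partial \tau}
& = \frac{\sqrt{-1}\lambda}{2} \sum_{i, j \geq 1}
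\left( ij p_{i+j} \frac{\partial^2 R}{\partial p_i \partial p_j}
+ ij p_{i+j} \frac{\partial R}{\partial p_i} \frac{\partial R}{\partial p_j}
+ (i+j) p_i p_j \frac{\partial R}{\partial p_{i+j}} \right), \label{eqn:Conn} \\
\frac{\partial R^{\bullet}}{\partial \tau}
& = \frac{\sqrt{-1}\lambda}{2} \sum_{i, j \geq 1}
\left( ij p_{i+j} \frac{\partial^2 R^{\bullet}}{\partial p_i \partial p_j}
+ (i+j) p_i p_j \frac{\partial R^{\bullet}}{\partial p_{i+j}} \right), \label{eqn:Disc}
\end{align}
and each of these equations implies the other.
\end{theorem}

\begin{proof}
Summing first over $\mu$, we have
$$R^{\bullet} = \sum_{\nu}
e^{\sqrt{-1}(\tau + \frac{1}{2})\kappa_{\nu}\lambda/2} V_{\nu}(\lambda)\, s_{\nu}.$$
The operator $\partial/\partial \tau$ multiplies the term indexed by $\nu$
by $\sqrt{-1}\lambda\kappa_{\nu}/2$.
By Proposition \ref{prop:Eigen}, so does $\sqrt{-1}\lambda W/2$.
This proves (\ref{eqn:Disc}).
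Since $R^{\bullet} = e^R$ and
$\partial_i \partial_j e^R = e^R(\partial_i \partial_j R + \partial_i R\, \partial_j R)$,
equation (\ref{eqn:Disc}) is equation (\ref{eqn:Conn})
multiplied by the invertible series $e^R$.
\end{proof}

\subsection{The initial value}

The other combinatorial input to \cite{LLZ} is \cite[Theorem 3.3]{Zho}.
It also follows from (a).
The argument is the classical principal specialization
\cite[Chapter I, \S 3, Examples 1 and 2]{Mac},
stopped before hook lengths are introduced.

\begin{theorem}[Zhou \cite{Zho}]
We have
$$R(\lambda; 0; p) = \sum_{k \geq 1} \frac{c_k p_k}{k},
\qquad \text{where } c_k = \frac{\sqrt{-1}^{\,k-1}}{2 \sin (k\lambda/2)}.$$
\end{theorem}

\begin{proof}
By analytic continuation we may assume $\operatorname{Im} \lambda < 0$.
Write $q^r = e^{-\sqrt{-1} r \lambda}$, so that $|q| < 1$.
Let $l = l(\nu) \leq N$.
At $x_b = q^{b-1}$ both determinants in (a) are Vandermonde determinants, and
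$$\overline{s_{\nu}}(1, q, \dots, q^{N-1})
= \prod_{1 \leq a < b \leq N} q^{\nu_b}\,
\frac{1 - q^{\nu_a - \nu_b + b - a}}{1 - q^{b-a}}.$$
Let $N \to \infty$.
Then $\overline{p_k} \to 1/(1-q^k)$.
The factors with $a > l$ equal $1$,
and for each $a \leq l$ the product over $b > l$ telescopes.
We obtain
$$s_{\nu} \big|_{p_k = 1/(1-q^k)}
= \prod_{1 \leq a < b \leq l} q^{\nu_b}\,
\frac{1 - q^{\nu_a - \nu_b + b - a}}{1 - q^{b-a}}
\cdot \prod_{a=1}^l \prod_{v=1}^{\nu_a} \frac{1}{1 - q^{v-a+l}}.$$
Multiply by $(\sqrt{-1}\, q^{1/2})^{|\nu|}$
and use $1 - q^m = 2\sqrt{-1}\, q^{m/2} \sin (m\lambda/2)$.
By homogeneity the left-hand side becomes $s_{\nu}|_{p_k = c_k}$.
The right-hand side becomes $V_{\nu}(\lambda)$ times $q$ to the power
$$\sum_{a=1}^l \nu_a \left( \frac{1}{2} + (a-1) + \frac{l - 2a + 1}{2}
- \frac{\nu_a + 1}{4} - \frac{l-a}{2} \right) = - \frac{\kappa_{\nu}}{4}.$$
Thus $e^{\sqrt{-1}\kappa_{\nu}\lambda/4} V_{\nu}(\lambda) = s_{\nu}|_{p_k = c_k}$.
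The orthogonality of characters gives
$\sum_{|\nu| = |\mu|} \chi_{\nu}(\mu) s_{\nu} = p_{\mu}$, and therefore
\[
R(\lambda; 0; p)^{\bullet}
= \sum_{\mu} \frac{p_{\mu}}{z_{\mu}} \prod_{a=1}^{l(\mu)} c_{\mu_a}
= \exp \sum_{k \geq 1} \frac{c_k p_k}{k}. \qedhere
\]
\end{proof}

\section{Consequences for Hurwitz Numbers}

In this section we recover the character formula quoted in \cite{Zho},
and with it the cut-and-join equation for Hurwitz numbers.

\subsection{Characters on a transposition}

For $|\nu| = d$ write $\dim \nu = \chi_{\nu}(1^d)$ and
$$f_{\nu}(2) = \binom{d}{2} \frac{\chi_{\nu}(2, 1^{d-2})}{\dim \nu},$$
with $f_{\nu}(2) = 0$ if $d \leq 1$.

\begin{proposition}[Frobenius] \label{prop:f}
We have $f_{\nu}(2) = \kappa_{\nu}/2$.
\end{proposition}

\begin{proof}
For $d \leq 1$ both sides vanish.
For $d \geq 2$ compare the coefficients of $p_1^d$ in $W s_{\nu} = \kappa_{\nu} s_{\nu}$.
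Only the term $2p_1^2 \partial_2$ of $W$ contributes,
and $z_{(2, 1^{d-2})} = 2(d-2)!$.
Hence $\chi_{\nu}(2, 1^{d-2})/(d-2)! = \kappa_{\nu} \dim \nu/d!$.
\end{proof}

\subsection{The cut-and-join equation for Hurwitz numbers}

Fix $r+1$ points on a compact Riemann surface of genus $h$.
Let $\mathrm{Hur}_{h,r}(\mu)$ count the possibly disconnected covers
that have profile $\mu$ over the first point,
simple branching over the other $r$, and no further branching,
each weighted by the inverse of the order of its automorphism group.
The Burnside formula (see \cite{Dij}) states that
$$\Phi_h^{\bullet} := 1 + \sum_{|\mu| \geq 1} \sum_{r \geq 0}
\mathrm{Hur}_{h,r}(\mu) \frac{\lambda^r}{r!} p_{\mu}
= \sum_{\nu} \left( \frac{\dim \nu}{|\nu|!} \right)^{1-2h}
e^{f_{\nu}(2)\lambda} s_{\nu}.$$
Applying Propositions \ref{prop:Eigen} and \ref{prop:f} to each term, we get
$$\frac{\partial \Phi_h^{\bullet}}{\partial \lambda} = \frac{1}{2} W \Phi_h^{\bullet}.$$
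The equation for the connected series $\log \Phi_h^{\bullet}$
follows as in the proof of Theorem \ref{thm:Main}.

\begin{remark}
These equations are due to Goulden, Jackson and Vainshtein \cite{Gou-Jac-Vai} for $h = 0$
and to Li, Zhao and Zheng \cite{Li-Zha-Zhe} in general.
Their deduction from (\ref{eqn:Eigen}) is that of \cite[\S 4]{Zho}.
\end{remark}

\end{document}
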